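\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{PSPACE-Completeness of the One-Dimensional Ground State Problem and of the Time-Dependent Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground state energy of one particle on a line, subject to a fixed smooth potential and a harmonic trap of adjustable strength, is proved to be PSPACE-complete. The potential may decay like $|x|^{-\beta}$ with $\beta$ arbitrarily close to $2$, whereas for inverse-square decay the energy can always be computed by circuits of polynomial size. The motion of one fixed harmonic oscillator with frequency $1+O(t^{-\gamma})$, $\gamma<1$, is also PSPACE-complete. Consequently, eigenvalue problems in any number of dimensions reduce in polynomial time to the motion of this one oscillator, and the motion of a general oscillator reduces to the ground state energy for one potential.
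\end{abstract}

In the last few years much attention has been paid to the computational cost of the eigenvalue problem for Schr\"odinger operators \cite{zheng} and of the dynamics of classical oscillators \cite{babbush,sakamoto}. The simplest instances of these problems are
\begin{equation}
-\psi''+V(x)\psi=E\psi\;,
\label{eig}
\end{equation}
in units with $\hbar^2/2m=1$, and
\begin{equation}
\ddot q+\omega(t)^2q=0\;.
\label{osc}
\end{equation}
The matrix $M(t)$ that carries $(q,\dot q)$ from time $0$ to time $t$ also governs the quantum oscillator, whose Heisenberg equation is again (\ref{osc}); see also \cite{le-ri}. Mostafazadeh \cite{most} observed that (\ref{eig}) is the case $\omega^2=E-V$ of (\ref{osc}), and took this as an indication of how difficult the oscillator is. His correspondence needs a new oscillator for each $V$ and each $E$, involves imaginary frequencies, and leads to field theories in higher dimensions. In the opposite direction it needs eigenfunctions, and it reaches only the oscillators for which $E$ is an eigenvalue. The aim of the present article is to establish an equivalence, by polynomial-time reductions, that has none of these restrictions, and to determine the common difficulty of the two problems exactly.

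The strongest hardness result for the lowest eigenvalue of (\ref{eig}) of which we are aware is due to Papageorgiou and Wo\'zniakowski \cite{pw}. They use first order perturbation theory to make this eigenvalue count the solutions of a Boolean formula, which amounts to hardness for the class \#P. Hardness for the presumably larger class PSPACE of problems solvable with polynomial memory is known for the precise ground state energy of many qubits and of large sparse matrices \cite{fl}. There the connectivity of the matrix encodes a computation, a freedom that a particle on a line does not have. The completeness results of Refs.~\cite{zheng,babbush,sakamoto} require a growing number of degrees of freedom. For a single differential equation on a bounded interval, PSPACE-completeness is known in the nonlinear case \cite{kawamura}, while forced linear equations with constant coefficients are \#P-complete \cite{fono}.

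Let us first fix the conventions \cite{ko}. Rational numbers are written in binary. Computing a quantity means finding it to within $2^{-b}$, with the cost measured in terms of $b$ and the length of the input. A function is called {\em explicit} if it is bounded, Lipschitz, and computable in polynomial time. When such a function is part of the input, it is given by a program obeying a fixed polynomial time bound, together with bounds on its modulus and Lipschitz constant. A problem is PSPACE-complete if it can be solved in polynomial space and, used as a subroutine, solves every problem of PSPACE in polynomial time. We write $E_0(g)$ for the ground state energy of
\begin{equation}
H(g)=-\frac{d^2}{dx^2}+V(x)+g\,x^2\;,\qquad 0<g\le1\;.
\label{Hg}
\end{equation}
The following four statements will be proved.
\begin{itemize}
\item[(I)] {\em For every rational $\beta\in(0,2)$ there is an explicit potential $V$ for which computing $E_0(g)$ from $g$ is PSPACE-complete. It is smooth, positive, even and nonincreasing in $|x|$, all its derivatives are bounded, and $V(x)\sim|x|^{-\beta}$ at infinity.}
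\item[(II)] {\em If $V$ is explicit and $V(x)=O(x^{-2})$, then $E_0(g)$ can be computed by circuits of polynomial size, and also in polynomial time with a \#P oracle.}
\item[(III)] {\em For every $\gamma\in(0,1)$ there is a smooth, positive, explicit $\omega^2=1+O(t^{-\gamma})$ for which computing $M(t)$ from $t$ is PSPACE-complete. For the quantum oscillator started in its ground state, it is PSPACE-complete even to tell whether the mean number of quanta at a given time is $0$ or $1/4$. If an explicit $\omega^2$ is $1+O(1/t)$, then $M(t)$ can be computed in polynomial time with a \#P oracle.}
\item[(IV)] {\em The following can be computed in polynomial space: the $k$-th eigenvalue of $-\Delta+U+g|x|^2$ on $\mathbb R^d$, given $k$, $g>0$, an explicit $U$, and $d$ in unary; and $M(t)$, given $t$, an explicit $\omega^2$, and a bound for $\|M(s)\|$ on $0\le s\le t$.}
\end{itemize}
Statements (I), (III) and (IV) give the announced equivalence. By (II), the range of $\beta$ in (I) cannot be enlarged unless PSPACE has circuits of polynomial size. Similarly, the range of $\gamma$ cannot be enlarged unless ${\rm PSPACE}={\rm P}^{\#{\rm P}}$.

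We start from the fact that deciding the truth of a quantified Boolean formula, such as $\forall y_1\exists y_2\cdots\forall y_n\,f(y_1,\dots,y_n)$, is PSPACE-complete \cite{sm}. The idea of evaluating a formula by a long product in a fixed group is Barrington's \cite{barrington}. It was carried over to PSPACE in Ref.~\cite{cai}, and an approximate version for $2\times2$ matrices is given in Ref.~\cite{biz}. Barrington's commutators are of no direct use for a ground state, because they require inverses. Any potential whose transfer matrix undoes a free flight forces the solution with initial data $(0,1)$ to change sign. It therefore produces a state of negative energy, whatever the formula may be. The main step below is a construction that evaluates the formula exactly while the wave function stays positive.

In order to describe it, consider words in the letters
\[
F(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad r>0\;,\qquad
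K(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad s\in\mathbb R\;.
\]
These are the zero-energy transfer matrices for $(\psi,\psi')$ across a free interval of length $r$ and across a kick $s\delta(x)$. A word $X$, read from left to right, describes a potential $\sum_is_i\delta(x-z_i)$ on an interval $[0,\ell]$. Its transfer matrix is the product of its letters in reverse order. For $\lambda>0$, the dilated word $\lambda X$ is obtained by replacing every $r$ by $\lambda r$ and every $s$ by $s/\lambda$.

Let us say that $X$ has {\em delay} $r$ if its transfer matrix is $F(r)$ and the solution $u_X$ with initial data $(1,0)$ is positive on $[0,\ell]$. The solution with data $(a,c)$ is then
\begin{equation}
u_X(x)\Big(a+c\int_0^xu_X^{-2}\Big)\;,\qquad\mbox{and}\qquad \int_0^\ell u_X^{-2}=r\;.
\label{second}
\end{equation}
The bracket lies between $a$ and $a+cr$. Hence, if $X$ is substituted for a letter $F(r)$ of another word, a positive solution stays positive, and its maximum on that piece grows at most by the factor $\max u_X$. Clearly delays add under concatenation and are multiplied by $\lambda$ under dilation.

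The basic element is the three-lens zoom telescope of geometrical optics,
\[
Z(a,c):=K(-\tfrac13)\,F(a)\,K(\tfrac32)\,F(c)\,K(-\tfrac13)\;.
\]
The transfer matrices of $Z(1,2)$ and $Z(2,1)$ are, respectively,
\[
\begin{pmatrix}2&6\\0&1/2\end{pmatrix},\qquad
\begin{pmatrix}1/2&6\\0&2\end{pmatrix}.
\]
It follows that $Z(1,2)F(r)Z(2,1)$ has delay $6+r/4$, the values of $u$ at its six kicks being $1,\frac23,2,2,\frac23,1$. Likewise $Z(2,1)F(r)Z(1,2)$ has delay $24+4r$, with the values $1,\frac13,\frac12,\frac12,\frac13,1$.

We denote a formula and its truth value, $0$ or $1$, by the same letter, and negation by a bar. A word $X_\phi$ {\em represents} $\phi$ if its delay is $1+\phi$. Given $X_\phi$, $X_{\bar\phi}$ and a word $Y$ of delay $r$, the preceding computation shows that
\[
S_\phi[Y]:=K(-\tfrac13)X_\phi K(\tfrac32)X_{\bar\phi}K(-\tfrac13)\;Y\;
K(-\tfrac13)X_{\bar\phi}K(\tfrac32)X_\phi K(-\tfrac13)
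\]
has delay $6+18\phi+(1+15\phi)r/4$. In particular, $Y_\phi:=S_\phi[F(8)]$ has delay $8+48\phi$, and $S_\phi[Y_\chi]$ has delay $8+48\phi+12\chi+180\phi\chi$. Now define
\begin{align}
X_{\phi\wedge\chi}&:=\tfrac1{180}\Big(S_\phi[Y_\chi]\;\,Y_{\bar\phi}\;\,(\tfrac14Y_{\bar\chi})\;\,F(102)\Big)\;,\label{and}\\
X_{\phi\vee\chi}&:=\tfrac1{180}\Big(S_\phi[Y_{\bar\chi}]\;\,Y_{\bar\phi}\;\,(4Y_{\chi})\;\,F(72)\Big)\;.\label{or}
\end{align}
Adding the delays of the four factors, one finds $1+\phi\chi$ for (\ref{and}) and $1+\chi+\phi(1-\chi)$ for (\ref{or}). Thus these words do represent $\phi\wedge\chi$ and $\phi\vee\chi$.

A formula $\phi$ without variables can be evaluated directly, and is represented by
\[
X_\phi:=K(-\phi)\,F(\tfrac12)\,K(4\phi)\,F(\tfrac12)\,K(-\phi)\;.
\]
A formula with $n$ quantifiers is the conjunction or disjunction of two formulas with $n-1$ quantifiers, whose negations again have $n-1$ quantifiers. Eqs.~(\ref{and}) and (\ref{or}) therefore assign a representing word to every quantified formula.

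Next we estimate the size of these words. Each step uses $16$ words of the previous generation, dilated by factors between $1/720$ and $1/45$, and $28$ further letters. If the previous words have lengths $\ell\le1$, the new length is at most $(28+120)/180<1$. If they are replaced by the equivalent free flights, then $u\le4$. Let the binary digits of the integer $j$ encode a formula $\Phi_j$ with $n\le\log_2j$ quantifiers, meaningless strings being read as false, and let $X_j$ be its word. By induction $X_j$ has at most $7\cdot16^n-2<7j^4$ letters, which satisfy
\begin{equation}
|s|\le4\cdot720^n\le4j^{10}\;,\qquad \tfrac12j^{-10}\le r\le1\;,
\label{sizes}
\end{equation}
and one has $\ell\le1$ and $u_{X_j}\le4^n\le j^2$.

Although $X_j$ is exponentially long, any part of it can be found in time polynomial in $\log j$. Indeed, the length and the number of letters of a representing word depend only on the string of quantifiers. In each generation just two such strings occur, dual to one another, so these quantities obey a simple recursion. One can then locate the $i$-th letter by descending through (\ref{and}) and (\ref{or}), evaluating the quantifier-free part of $\Phi_j$ only at the last step. The same procedure lists the kicks in any window shorter than $\frac12j^{-10}$, since such a window meets at most two words of each generation.

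We now turn the delay into an energy. From here on $j\ge j_0$, where $j_0\ge64$ is a sufficiently large constant; discarding finitely many formulas does not affect hardness. Let $s_i$ and $z_i$ describe the kicks of $K(-\frac34)X_jK(3)$, so that $\sum|s_i|\le\sigma:=j^{15}$. For real $\psi$ on the half-line $[-j^2,\infty)$, with no boundary condition, put
\[
Q_j[\psi]:=\int\psi'^2+\sum_is_i\psi(z_i)^2\;.
\]
Let $u=u_{X_j}$, $a=\psi(0)$ and $c=\psi(\ell)$. Integration by parts shows that the kinetic energy on $[0,\ell]$ and the kicks of $X_j$ together contribute $\int_0^\ell u^2[(\psi/u)']^2$. By (\ref{second}) and the Schwarz inequality,
\begin{equation}
Q_j[\psi]\ge\frac{(a-c)^2}{1+\Phi_j}-\frac34\,a^2+3c^2\;.
\label{boundary}
\end{equation}
If $\Phi_j$ is false, the right-hand side equals $(a/2-2c)^2\ge0$. If $\Phi_j$ is true, take $\psi=1+x/8$ on $[-8,0]$, $\psi=u\,(1-\frac12\int_0^xu^{-2})$ on $[0,\ell]$, and $\psi=0$ elsewhere. Then
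\begin{equation}
Q_j[\psi]=\tfrac18+\tfrac12-\tfrac34=-\tfrac18\;,\qquad\|\psi\|^2\le2j^4\;.
\label{trial}
\end{equation}

To smooth the kicks, fix a smooth $\rho\ge0$ with support in $[-1,1]$, unit integral and explicit derivatives. Set
\[
W_j(x):=\sum_i\frac{s_i}{h}\,\rho\Big(\frac{x-z_i}{h}\Big)\;,\qquad h:=j^{-90}\;,
\]
and $\widetilde Q_j[\psi]:=\int(\psi'^2+W_j\psi^2)$. The function $W_j$ is supported in $[-1,2]$ and can be computed in polynomial time from $j$ and $x$. Its $m$-th derivative is $O(j^{105(m+1)})$.

For $\|\psi\|=1$ one has $\|\psi\|_\infty^2\le2\|\psi'\|$, so both $Q_j$ and $\widetilde Q_j$ are at least $\|\psi'\|^2-2\sigma\|\psi'\|$. If either is negative, it follows that $\|\psi'\|\le2\sigma$, and hence
\[
|\widetilde Q_j[\psi]-Q_j[\psi]|\le2\sigma\sqrt h\,\|\psi\|_\infty\|\psi'\|\le8\sigma^{5/2}\sqrt h\le j^{-7}\;.
\]
Combining this with (\ref{boundary}) and (\ref{trial}), we obtain
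\begin{equation}
\begin{array}{ll}
\Phi_j\mbox{ false:}&\widetilde Q_j[\psi]\ge-j^{-7}\|\psi\|^2\ \mbox{ for all }\psi\;,\\[3pt]
\Phi_j\mbox{ true:}&\widetilde Q_j[\psi]\le-j^{-5}\|\psi\|^2\ \mbox{ for some }\psi\ne0\mbox{ supported in }[-8,1]\;.
\end{array}
\label{alt}
\end{equation}

It remains to place all the $W_j$ in one potential, in such a way that the trap selects any one of them. Choose an integer $p$ such that $p\beta$ is an integer and $p(2-\beta)\ge240$, and put $x_j:=j^p$ and $L_j:=j^{p-2}$. Let $B$ be smooth, explicit, even and nonincreasing in $|x|$, with $B=|x|^{-\beta}$ for $|x|\ge1$. In the latter region $B$ is a convex function of $x^2$, whose tangent at $x_j^2$ is
\[
T_j(x)=a_j-g_jx^2\;,\qquad a_j:=(1+\tfrac\beta2)\,x_j^{-\beta}\;,\qquad g_j:=\tfrac\beta2\,x_j^{-\beta-2}\;.
\]
The numbers $a_j$ and $g_j$ are rational with $O(\log j)$ digits, and $T_j\le B$ everywhere. Let $\theta$ be a smooth explicit function with values in $[0,1]$, equal to $1$ on $[-9,9]$ and to $0$ outside $[-10,10]$. With $\xi_j:=(|x|-x_j)/L_j$, define
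\begin{equation}
V:=B+\sum_{j\ge j_0}\Big[\theta(\xi_j)\,(T_j-B)+L_j^{-2}\,W_j(\xi_j)\Big]\;.
\label{V}
\end{equation}
The sets $I_k:=\{|\xi_k|\le10\}$ are disjoint. On $I_k$, Taylor's formula and the choice of $p$ give
\begin{align}
V-B&=O\big(x_k^{-\beta-2}L_k^2+k^{105}L_k^{-2}\big)=O\big(k^{-4}x_k^{-\beta}\big)\;,\label{small}\\
V'-B'&=O\big(x_k^{-\beta-2}L_k+k^{210}L_k^{-3}\big)=O\big(k^{-2}x_k^{-\beta-1}\big)\;.\nonumber
\end{align}
The higher derivatives are bounded because $L_k\ge k^{105}$. Thus, for large $j_0$, $V$ is explicit and has the shape described in (I).

We claim that for every $j\ge j_0$ and every $x$,
\begin{equation}
V(x)+g_jx^2-a_j\ge L_j^{-2}\,W_j(\xi_j)\;,\quad\mbox{with equality if }|\xi_j|\le9\;.
\label{select}
\end{equation}
The left-hand side is $V-T_j$. On $I_j$, and outside all the $I_k$, the claim follows from $B\ge T_j$. On $I_k$ with $k\ne j$, the right-hand side vanishes. There convexity gives $B-T_j\ge B-T_{k'}$, where $k'=k\pm1$ lies on the side of $j$. Since the distance from $x_{k'}$ to $I_k$ is of order $x_k/k$, this difference is at least a positive constant times $k^{-2}x_k^{-\beta}$. For large $j_0$ it exceeds (\ref{small}), which proves the claim.

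The ground state of $H(g_j)$ is even, so its energy is the minimum of the Rayleigh quotient on $x\ge0$, that is, on $\xi_j\ge-j^2$, with no boundary condition. From (\ref{alt}) and (\ref{select}) we conclude that
\begin{equation}
\begin{array}{ll}
E_0(g_j)\ge a_j-j^{-7}L_j^{-2}&\mbox{if $\Phi_j$ is false}\;,\\[3pt]
E_0(g_j)\le a_j-j^{-5}L_j^{-2}&\mbox{if $\Phi_j$ is true}\;.
\end{array}
\label{main}
\end{equation}
Hence $O(\log j)$ digits of $E_0(g_j)$ decide $\Phi_j$. Together with (IV), this proves (I).

The situation is quite different when $|V|\le C_0/(1+x^2)$. In proving (II) we denote by $C$ and $c$ positive constants that depend only on $V$. Increasing $b$ if necessary, we may assume $g\ge\delta:=2^{-b}$. A trial function supported in $[g^{-1/4},2g^{-1/4}]$ shows that $-C_0\le E_0\le C_1\sqrt g$, with a constant $C_1\ge1$. By bisection, it suffices to distinguish $E_0\le E-\delta$ from $E_0\ge E+\delta$ for a given $E$ in this range. Put
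\[
W:=V+gx^2-E\;,\qquad Q[f]:=\int(f'^2+Wf^2)\;,\qquad\kappa:=\max(|E|^{1/2},g^{1/4})\;.
\]
Then $2^{-b/4}\le\kappa\le C$. Either $E=-\kappa^2$ or $g\ge\kappa^4/C_1^2$, and in both cases $W\ge\kappa^2/4$ for $|x|\ge C/\kappa$.

Suppose first that $E_0\le E-\delta$. The normalized positive ground state $\psi$ has $\|\psi'\|\le C$, and it obeys $\psi''\ge\kappa^2\psi/4$ for $|x|\ge C/\kappa$. By the maximum principle, $\psi\le Ce^{-\kappa|x|/2}$. Let $L\ge C_2b/\kappa$ with a large constant $C_2$, and let $\zeta$ equal $1$ on $[-L+1,L-1]$ and fall linearly to $0$ at $\pm L$. Then
\begin{equation}
Q[\zeta\psi]=(E_0-E)\|\zeta\psi\|^2+\int\zeta'^2\psi^2\le-\delta/2\;,\qquad\|\zeta\psi\|_\infty\le C\;.
\label{yes}
\end{equation}
Suppose instead that $E_0\ge E+\delta$. Then $Q[f]\ge\delta\|f\|^2$ and $Q[f]\ge\|f'\|^2-C\|f\|^2$, so that
\begin{equation}
Q[f]\ge c\,\delta\,\|f\|_\infty^2\quad\mbox{for all }f\;.
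\label{no}
\end{equation}

Now introduce the nodes $\pm[(1+1/P)^i-1]$, $i=0,1,\dots$, and let $L$ be the first node beyond $C_2b/\kappa$. On $[-L,L]$ one has $\kappa(1+|x|)\le Cb$, and therefore $|W|\le Cb^4/(1+|x|)^2$. If $P$ is a large integer multiple of $b^2$, each interval between neighboring nodes has a length $l$ with $l^2\max|W|\le1$. The number of these intervals is $N=O(b^3)$. On each of them $Q$ is positive for functions vanishing at the ends, since $1<\pi^2$. Its minimum for prescribed end values $v$ and $w$ is
\[
\frac{M_{11}v^2-2vw+M_{22}w^2}{M_{12}}\;,
\]
where $M$ is the transfer matrix of the interval and $M_{12}\ge l\sin1$ by Sturm comparison. Summing over the intervals, with zero values at $\pm L$, gives the quadratic form of a tridiagonal matrix of size $N-1$. Its least eigenvalue is at most $-c\delta/N$ in case (\ref{yes}) and at least $c\delta/N$ in case (\ref{no}). The two cases can thus be told apart in polynomial time from $O(b)$ digits of the transfer matrices.

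After an interval is rescaled to unit length, the $m$-th term of the Dyson series for its transfer matrix has norm at most $1/m!$. So $O(b)$ terms suffice. Their sum is a polynomial in $E$ and $g$, whose coefficients are integrals, over simplices of dimension $O(b)$, of Lipschitz functions computable in polynomial time. Such an integral is found to polynomially many digits from a Riemann sum with exponentially many terms, which a \#P oracle evaluates \cite{ko}. Moreover, the nodes for all $E$ and all $g\ge2^{-b}$ belong to one list of $O(b^3)$ points. The coefficients therefore form a table of polynomial size that depends on $b$ alone, and this table can be built into a circuit. This proves (II).

The words $X_j$ can also be executed by an oscillator whose frequency is real and almost constant. For this purpose we prescribe a trajectory and read off the frequency, as is done in the design of shortcuts to adiabaticity \cite{chen}. For small real $\epsilon$ and $0\le t\le2\pi$, let
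\[
z(t):=\frac{\cos t}{\sqrt{1+\epsilon\,\rho(t-\pi)\cos^2t}}\;.
\]
Put $\omega^2:=-\ddot z/z$ for $|t-\pi|\le1$, where $z\ne0$, and $\omega^2:=1$ elsewhere. Then $\omega^2=1+O(\epsilon)$ is smooth and $z$ solves (\ref{osc}). Since $z^{-2}=\cos^{-2}t+\epsilon\rho(t-\pi)$, a second solution is
\[
z(t)\Big(\tan t+\epsilon\int_0^t\rho(\tau-\pi)\,d\tau\Big)\;.
\]
It equals $\sin t$ before the pulse and $\sin t+\epsilon\cos t$ after it. The propagator over the period is therefore exactly $F(\epsilon)$, for either sign of $\epsilon$. Replacing $\cos t$, $\tan t$ and $\rho(t-\pi)$ by $\sin t$, $-\cot t$ and $\rho(t-\pi/2)$, one obtains $K(-\epsilon)$ in the same way.

Fix an integer $\nu\ge16/(1-\gamma)$. For each $j\ge j_0$, starting at time $2\pi j^\nu$, execute the letters of $X_jF(-1)$ in order, splitting each into $j^{\nu-6}$ equal pulses of one period. This is finished by the time
\[
t_j:=2\pi\,(j^\nu+7j^{\nu-2})\;.
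\]
Starting at $t_j$, execute the inverse pulses in reverse order, which is finished before $2\pi(j+1)^\nu$. At all other times let $\omega=1$. The resulting $\omega^2$ is explicit, because individual letters can be found in polynomial time. By (\ref{sizes}), $\epsilon=O(j^{16-\nu})=O(t^{-\gamma})$, and $\omega^2\ge1/2$ if $j_0$ is large. Every completed stage has the identity as its propagator, so
\begin{equation}
M(t_j)=\begin{pmatrix}1&\Phi_j\\0&1\end{pmatrix}.
\label{Mt}
\end{equation}
By (\ref{second}), the two basic solutions along $X_j$ are at most $2j^2$, and hence their slopes are at most $1+2j^2\sigma$. It follows that $\|M(t)\|=O(j^{17})=O(t^{17/\nu})$, so that (IV) applies to this oscillator.

For the quantum oscillator with unit mass and $\hbar=1$, the ground state evolves into the Gaussian state with covariance matrix $MM^T/2$. Whenever $\omega=1$, its mean number of quanta is $\frac14{\rm tr}(MM^T)-\frac12$. According to (\ref{Mt}), the state at $t_j$ is exactly the ground state if $\Phi_j$ is false, and a squeezed state with mean number $1/4$ if $\Phi_j$ is true. This number is constant for $|t-t_j|\le1/2$, so it may be read at a rational time.

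If, on the other hand, $\omega^2-1=O(1/t)$, then $\Lambda:=\int_0^t|\omega^2-1|=O(\log(2+t))$. The $m$-th term of the Dyson series in the interaction picture has norm at most $\Lambda^m/m!$. Hence $O(\Lambda+b)$ terms suffice, and a \#P oracle evaluates each of them as before. This completes the proof of (III), given (IV).

The second part of (IV) is simple. If $\|M(s)\|\le A$ for $s\le t$, then the propagator between any two such times has norm at most $A^2$, because $\det M=1$. Local errors are therefore amplified by at most $A^2$. Euler's method with an exponentially small step and polynomially many digits reaches the required accuracy, and it stores only the current time and matrix.

Finally, consider the eigenvalue problem for $H=-\Delta+U+g|x|^2$ in $d$ dimensions, with $|U|\le A$ and levels numbered from $k=0$. Let $\delta=2^{-b}$, and let $\Pi$ project onto the eigenfunctions of $-\Delta+g|x|^2$ with energy at most
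\[
E_*:=(2k+d)\sqrt g+2A+A^2/\delta\;.
\]
The off-diagonal blocks of $H$ have norm at most $A$, whence
\[
H\ge(\Pi H\Pi-\delta)\oplus(E_*-A-A^2/\delta)\;.
\]
The $k$-th eigenvalue of the matrix $\Pi H\Pi$ is at most $(2k+d)\sqrt g+A$. By the min-max principle it lies within $\delta$ of the $k$-th eigenvalue of $H$. The size of this matrix is at most exponential in $b$ and the length of the input.

We now use the standard fact that iterated sums and products of rational numbers, and characteristic polynomials of rational matrices, can be computed in space polylogarithmic in the size of the data \cite{parallel}. For exponentially large data, recomputed whenever they are needed, this is polynomial space. In this way one evaluates the Hermite functions from their series, and then the entries of $\Pi H\Pi$ by Riemann sums over an exponentially large cube. One rounds the result to a symmetric rational matrix within $\delta$ in norm. Its characteristic polynomial has only real roots, so Descartes' rule of signs gives the exact number of eigenvalues above any rational number. Bisection locates the $k$-th one, which proves (IV).

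To summarize, the eigenvalue problem for Schr\"odinger operators and the dynamics of the time-dependent harmonic oscillator are equivalent under polynomial-time reductions, and both are PSPACE-complete. For the operators in (IV), any energy level in any dimension can be found by asking whether one fixed oscillator is squeezed at polynomially many instants. Conversely, these levels, and the motion of any explicit oscillator with a known bound on its amplitude, can be found from the ground state energy of (\ref{Hg}) for one fixed $V$, without the use of eigenfunctions. The instants involved are exponentially late and the energy differences exponentially small, so the reductions measure difficulty and are not practical algorithms. Whether hardness persists for potentials with $x^2V(x)$ unbounded but smaller than every positive power of $|x|$ is left open.

\end{document}
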